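\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Eme}{\mathscr{E}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{High Emergence from Two Shears}
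\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger and Bochi proved that a smooth area-preserving flow of the annulus can have metric emergence of the largest possible order. We give a short and self-contained proof of their theorem. The flow has an explicit Hamiltonian, made of staircase functions and exponentials, and the main estimate comes from the independence of the digits of a random number.
\end{abstract}

\subjclass[2020]{37A35; 37C10, 37C40}
\keywords{Emergence, ergodic decomposition, Wasserstein distance, shear.}

\maketitle

\section*{Introduction}

Pick a point of the phase space at random and record how its orbit is distributed. For an ergodic system the outcome is known in advance. For an integrable twist map it depends in a Lipschitz way on one real parameter, so about $\epsilon^{-1}$ guesses suffice to come within $\epsilon$ of it. \emph{Emergence}, introduced by Berger \cite{Be1}, is the number of guesses needed in general.

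We work on the annulus $\A \coloneqq \T\times[0,1]$, where $\T \coloneqq \R/\Z$. Let $\cM(\A)$ be its space of Borel probability measures. Fix a distance $\dd$ on $\cM(\A)$, either a Wasserstein distance $\W_p$ with $1\le p<\infty$ or the L\'evy--Prokhorov distance $\LP$ (see Section~\ref{s:measures}). If a continuous map $f\colon\A\to\A$ is \emph{conservative}, that is, preserves Lebesgue measure, then Birkhoff's theorem provides almost every $z\in\A$ with an \emph{empirical measure}:
\[
\mathbf{e}^f(z) \coloneqq \lim_{m\to\infty}\frac1m\sum_{i=0}^{m-1}\delta_{f^i(z)} \, .
\]

\begin{definition}[Metric emergence {\cite{Be1,BB}}]
For such a map $f$ and for $\epsilon>0$, let $\Eme_\Leb(f)(\epsilon)$ be the least cardinality of a set $F\subset\cM(\A)$ such that:
\[
\int_\A \dd\big(\mathbf{e}^f(z),F\big)\,d\Leb(z)\le\epsilon \, .
\]
\end{definition}

Our aim is to give a simple proof of the following result, which is Theorem~B of \cite{BB}:

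\begin{theorem}[Berger--Bochi]\label{t:main}
The annulus $\A$ carries a conservative $C^\infty$ flow $(\Phi^t)_t$ such that, for every $t\neq0$ and each of the above choices of $\dd$,
\[
\lim_{\epsilon\to0}\frac{\log\log\Eme_\Leb(\Phi^t)(\epsilon)}{-\log\epsilon}=2 \, .
\]
\end{theorem}

The difficulty lies at a single scale: one has to deform the horizontal circles, preserving area, into curves that carry about $\exp(c\,\epsilon^{-2})$ distinguishable distributions. In \cite[Prop.~4.2]{BB} this is done in three stages. Exponentially many thin boxes are colored according to a Hamming-separated family of words; the boxes are sorted by color, one at a time, by Hamiltonian isotopies that avoid the other boxes; and the result is evaluated by means of quantization estimates in $\cM(\cM(\A))$. The examples of Berger \cite{Be2} and Delaporte \cite{De} use the same coloring, the sorting being done by Moser's trick, and Costa \cite{Co} adapts the mechanism of \cite{BB} to periodic flows. See \cite{Be3} for a survey.

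We dispense with all three stages. Our deformation is a vertical shear followed by a horizontal one:
\begin{equation}\label{e:shears}
(x,y)\mapsto\big(x,\,y+\phi(x)\big) \, , \qquad
(x,y)\mapsto\big(x+N^{Ny},\,y\big) \, ,
\end{equation}
where $\phi$ is a smooth staircase with $N$ plateaus, at heights $j/N$. The first shear puts most of the circle $\{y=\rho\}$ on $N$ short segments, at heights $\rho+j/N$. The second one slides the $j$-th segment by $N^ju$, where $u=N^{N\rho}$. So the segments are positioned by the successive digits of $u$ in base $N$. For random $\rho$ they fall almost independently, and it is exponentially unlikely that half of them land near the segments of another given circle.

Several ingredients are not new. From \cite{BB} we keep the general plan, which is to place slow conjugates of twist flows, one for each scale, in disjoint bands. We also keep the way of bounding a transport cost from below. Stating the single-scale estimate as a bound on the measure of small balls follows \cite{Be2} (see also \cite[\S4.1]{De}), and passing from such bounds to approximation by finite sets is classical in quantization theory: see e.g.\ \cite{DFMS}. Shears by approximate step functions appear as ``block-slide'' maps in the Anosov--Katok method \cite{BK}, and compositions of shears are known to approximate all Hamiltonian maps \cite{BT}. The independence of digits goes back to Borel. The upper bound is a standard rounding argument: compare \cite[Theorem~A.1]{BGV}. What we contribute is the choice \eqref{e:shears} and its analysis.

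\subsection*{Organization of the paper}
Section~\ref{s:measures} recalls the distances and proves the upper bound. Section~\ref{s:one} contains the single-scale estimate, and Section~\ref{s:all} deduces Theorem~\ref{t:main}.

\subsection*{Notation}
We regard $\A$ as a subset of the cylinder $\T\times\R$, whose flat distance is denoted by $\dist$. The diameter of $\A$ is less than $2$.

\section{Distances between measures and the upper bound}\label{s:measures}

Let $\mu$, $\nu$ be compactly supported probability measures on $\T\times\R$, and let $\pi$ range over their \emph{couplings}, that is, the measures on $(\T\times\R)^2$ with marginals $\mu$ and $\nu$. Then:
\begin{align*}
\W_p(\mu,\nu) &= \inf_\pi \|\dist\|_{L^p(\pi)} \, , \\
\LP(\mu,\nu) &= \inf\big\{\delta>0 : \pi(\dist>\delta)\le\delta \text{ for some } \pi\big\} \, .
\end{align*}
(The second formula is Strassen's form of the definition of $\LP$: see \cite[p.~74]{Bil}.) On $\cM(\A)$ these formulas give $\W_1\le\W_p$ and $\W_1\le3\,\LP$. So in all cases:
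\begin{equation}\label{e:compare}
\dd\ge\tfrac13\W_1 \, .
\end{equation}

\begin{lemma}\label{l:upper}
For every conservative $f$ we have $\log\Eme_\Leb(f)(\epsilon)=O(\epsilon^{-2}\,|\log\epsilon|)$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
If $\dd=\LP$, set $p\coloneqq1$. Let $\ell\coloneqq\lceil3/\epsilon\rceil$ and $q\coloneqq\lceil\ell^{p+2}\rceil$. Partition $\A$ into $\ell^2$ squares of side $1/\ell$. Let $F$ be the set of probability measures on their centers whose weights are multiples of $1/q$, so that $\#F\le(q+1)^{\ell^2}$.

Given $\mu\in\cM(\A)$, move a mass $\lfloor q\mu(Q)\rfloor/q$ from each square $Q$ to its center. The remaining mass is a multiple of $1/q$ and is at most $\ell^2/q\le\ell^{-p}$; move it to any one center. This couples $\mu$ with an element of $F$ in such a way that $\pi(\dist>1/\ell)\le\ell^{-p}$. Hence $\dd(\mu,F)\le3/\ell\le\epsilon$ for every $\mu$, and so $\Eme_\Leb(f)(\epsilon)\le\#F$.
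\end{proof}

\section{Scattering the horizontal circles at one scale}\label{s:one}

Let $\lambda_\rho$ be the uniform probability measure on the circle $\T\times\{\rho\}$.

\begin{proposition}\label{p:one}
Let $n\ge4$ be an integer and let $N\coloneqq100n^2$. There is a $C^\infty$ diffeomorphism $h_n$ of $\T\times\R$, with Jacobian $1$ and $h_n(\A)\subset\T\times[0,2]$, such that the measures $\mu_\rho\coloneqq(h_n)_*\lambda_\rho$ satisfy, for every $\sigma\in[0,1]$:
\[
\Leb\Big\{\rho\in[0,1] : \W_1(\mu_\rho,\mu_\sigma)<\frac1{1000n}\Big\}\le2^{1-N} \, .
\]
\end{proposition}

\begin{proof}
Throughout the proof, the index $j$ runs over $\{0,\dots,N-1\}$.

\step{First step: the map.}
The arcs $I_j\coloneqq\big[\frac jN,\frac jN+\frac4{5N}\big]\subset\T$ are disjoint, so there is a smooth function $\phi\colon\T\to[0,1]$ equal to $j/N$ on each $I_j$. Compose the shears \eqref{e:shears}:
\[
h_n(\theta,\rho)\coloneqq\big(\theta+N^{N(\rho+\phi(\theta))},\ \rho+\phi(\theta)\big) \, .
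\]
This diffeomorphism has Jacobian $1$ and sends $\A$ into $\T\times[0,2]$. The sets $S_j(\rho)\coloneqq h_n(I_j\times\{\rho\})$ are disjoint horizontal segments. Each has length and $\mu_\rho$-measure equal to $\frac4{5N}$, and the left endpoint of $S_j(\rho)$ is:
\begin{equation}\label{e:endpoint}
z_j(\rho)=\Big(\frac jN+N^ju,\ \rho+\frac jN\Big) \, , \quad\text{where } u\coloneqq N^{N\rho} \, .
\end{equation}

\step{Second step: the digits.}
Partition the cylinder into \emph{cells}:
\[
C(a,b)\coloneqq\Big[\frac aN,\frac{a+1}N\Big)\times\Big[\frac bN,\frac{b+1}N\Big) \, , \qquad a\in\Z/N\Z \, , \ b\in\Z \, .
\]
Fix $\sigma$. For each $j$, \emph{mark} the block of $(2n+1)\times(2n+1)$ cells centered at the cell that contains $z_j(\sigma)$. The points $z_j(\sigma)$ lie in distinct rows, so a row meets at most $2n+1$ blocks. Therefore each row has at most $(2n+1)^2\le N/16$ marked cells.

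Call $\rho$ \emph{bad} if at least $N/2$ of the points $z_j(\rho)$ lie in marked cells. We claim that a uniformly random $\rho\in[0,1)$ is bad with probability at most $2^{1-N}$.

The variable $u=N^{N\rho}$ has density proportional to $1/u$ on $[1,N^N)$. Expand it in base $N$:
\[
u=m+\frac{d_0}{N}+\frac{d_1}{N^2}+\cdots \, , \qquad m\coloneqq\lfloor u\rfloor \, ,
\]
and condition on the value of $m$. Since $1/u$ varies by a factor of at most $2$ on $[m,m+1)$, each string $(d_0,\dots,d_{N-1})$ has conditional probability at most $2N^{-N}$. The integer $b\coloneqq\lfloor N\rho\rfloor=\lfloor\log_Nm\rfloor$ is now fixed, and \eqref{e:endpoint} gives:
\[
z_j(\rho)\in C(j+d_j,\ b+j) \, .
\]
For each $j$, this cell is marked for at most $N/16$ of the $N$ values of $d_j$. So, for any prescribed set of $N/2$ indices $j$, the corresponding points all lie in marked cells with conditional probability at most $2\cdot16^{-N/2}=2\cdot4^{-N}$. Summing over the at most $2^N$ sets of indices and averaging over $m$ proves the claim.

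\step{Conclusion.}
Suppose that $\rho$ is not bad. Let $E$ be the union of those segments $S_j(\rho)$ whose left endpoints lie in unmarked cells, and let $S$ be the union of all the segments $S_j(\sigma)$. Then $\mu_\rho(E)\ge\frac25$ and $\mu_\sigma(S)=\frac45$, so every coupling of $\mu_\rho$ and $\mu_\sigma$ gives mass at least $\frac15$ to $E\times S$. An unmarked cell is at distance at least $n/N$ from every $z_j(\sigma)$, and the segments are shorter than $1/N$. Hence:
\[
\W_1(\mu_\rho,\mu_\sigma)\ge\frac{\dist(E,S)}5\ge\frac{n-2}{5N}\ge\frac1{1000n} \, . \qedhere
\]
\end{proof}

\section{A flow with high emergence at all small scales}\label{s:all}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We use Proposition~\ref{p:one} with $n=2^k$, for each $k\ge4$.

\step{First step: the flow.}
Define diffeomorphisms of the cylinder, both with Jacobian $k^{-2}$, by:
\[
g_k(x,y)\coloneqq\Big(x,\ \frac3k+\frac y{k^2}\Big) \quad\text{and}\quad G_k\coloneqq g_k\circ h_{2^k} \, .
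\]
The sets $G_k(\A)$ lie in the bands $\T\times\big[\frac3k,\frac3k+\frac2{k^2}\big]$. These bands are disjoint and contained in $\A$, since $\frac3k+\frac2{k^2}<\frac3{k-1}\le1$.

Let $\chi(\rho)\coloneqq\exp\big(\frac{-1}{\rho(1-\rho)}\big)$ for $0<\rho<1$, and $\chi(\rho)\coloneqq0$ otherwise. The formula $H_k(G_k(\theta,\rho))\coloneqq\chi(\rho)$ defines a smooth function $H_k$ on the cylinder, with support $G_k(\A)$. Put:
\[
H\coloneqq\sum_{k\ge4}\eta_kH_k \, , \quad\text{where } \eta_k\coloneqq2^{-k}\,\|H_k\|_{C^k}^{-1} \, .
\]
The series converges in every $C^r$ norm, so $H$ is smooth, and it vanishes outside $\A$. Thus the vector field $(\partial_yH,-\partial_xH)$ generates a conservative $C^\infty$ flow $(\Phi^t)_t$ of $\A$. Near $G_k(\A)$ we have $H=\eta_kH_k$. As $G_k$ has constant Jacobian $k^{-2}$, it follows that:
\[
\Phi^t\big(G_k(\theta,\rho)\big)=G_k\big(\theta+tk^2\eta_k\chi'(\rho),\ \rho\big) \quad\text{for all } (\theta,\rho)\in\A \, .
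\]

\step{Second step: its emergence.}
Fix $t\neq0$ and $k\ge4$. Write $f\coloneqq\Phi^t$, and let $N=100\cdot4^k$ and $\mu_\rho$ be as in Proposition~\ref{p:one}. Since $\chi'$ is analytic and nonconstant on $(0,1)$, the angle $tk^2\eta_k\chi'(\rho)$ is irrational for all but countably many $\rho\in(0,1)$. Orbits of irrational rotations are equidistributed, so for almost every $(\theta,\rho)\in\A$:
\[
\mathbf{e}^f\big(G_k(\theta,\rho)\big)=(g_k)_*\mu_\rho\eqqcolon\tilde\mu_\rho \, .
\]
Pushing couplings forward by the $k^2$-Lipschitz map $g_k^{-1}$, we see that $\W_1(\mu_\rho,\mu_\sigma)\le k^2\,\W_1(\tilde\mu_\rho,\tilde\mu_\sigma)$.

Let $r_k\coloneqq(2000\,k^2\,2^k)^{-1}$. For every $\nu\in\cM(\A)$ we have:
\[
\Leb\big\{\rho\in[0,1] : \W_1(\tilde\mu_\rho,\nu)<r_k\big\}\le2^{1-N} \, .
\]
Indeed, if this set contains some $\sigma$, then all its elements $\rho$ satisfy $\W_1(\mu_\rho,\mu_\sigma)<2k^2r_k=(1000\cdot2^k)^{-1}$, and Proposition~\ref{p:one} applies.

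Consequently, if $F\subset\cM(\A)$ has at most $2^{N-2}$ elements, then $\W_1(\tilde\mu_\rho,F)\ge r_k$ for a set of $\rho$ of measure at least $\frac12$. Integrating only over $G_k(\A)$ and using \eqref{e:compare}, we obtain:
\[
\int_\A\dd\big(\mathbf{e}^f(z),F\big)\,d\Leb(z)
\ge\frac1{3k^2}\int_0^1\W_1(\tilde\mu_\rho,F)\,d\rho
\ge\frac1{12000\,k^4\,2^k}\eqqcolon\epsilon_k \, .
\]
That is, $\Eme_\Leb(f)(\epsilon)>2^{N-2}\ge\exp(4^k)$ whenever $\epsilon<\epsilon_k$.

\step{Conclusion.}
Given $0<\epsilon<\epsilon_4$, choose $k$ such that $\epsilon_{k+1}\le\epsilon<\epsilon_k$. Then:
\[
\frac{\log\log\Eme_\Leb(f)(\epsilon)}{-\log\epsilon}
\ge\frac{k\log4}{-\log\epsilon_{k+1}}
=\frac{k\log4}{k\log2+O(\log k)} \, ,
\]
which tends to $2$ as $\epsilon\to0$. By Lemma~\ref{l:upper}, the $\limsup$ of the left-hand side is at most $2$. The theorem is proved.
\end{proof}

\begin{remark}
The genericity theorems of \cite{BB} use a single-scale conjugacy that is the identity near $\partial\A$. We did not need this property, but a cutoff provides it. Let $c\coloneqq\int_\T\phi$, and take $P\colon\T\to\R$ with $P'=c-\phi$. Let $\beta$ be a smooth function with support in $(-1,3)$ and equal to $1$ on $[0,2]$. Let $\tilde h$ be the time-one map of the Hamiltonian $\beta(y)P(x)$, followed by the shear $(x,y)\mapsto(x+\beta(y)N^{Ny},y)$. Then $\tilde h$ preserves area, is the identity near the boundary of $\T\times[-1,3]$, and satisfies $\tilde h(\theta,\rho+c)=h_n(\theta,\rho)$ for $(\theta,\rho)\in\A$.

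Rescale $[-1,3]$ to $[0,1]$, and let $R(\theta,\rho)=(\theta+\omega(\rho),\rho)$, where $\omega$ is smooth and has no critical points. The second step above, with $4$ in place of $k^2$, shows that $\Eme_\Leb(\tilde h\circ R\circ\tilde h^{-1})(\epsilon)>\exp(n^2)$ for $\epsilon<(192000\,n)^{-1}$. This recovers \cite[Prop.~4.2]{BB} at all sufficiently small scales.
\end{remark}

\end{document}
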